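# Base-extension semantics for every extension of BI, from rules with three atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Gheorghiu and Pym proved that the logic of bunched implications (BI) is sound and complete for a base-extension semantics whose bases are arbitrary sets of rules between bunched atomic sequents. We keep their support clauses and strengthen the theorem. Four kinds of natural-deduction rule, each specified by three atoms, give strong completeness for every axiomatic extension of BI. Completeness fails for every proper subset of the four kinds. With case rules, finite bases suffice, and we determine support in each base exactly. When the empty resource is completely described, forbidding additive discharge yields exactly Boolean BI with an indivisible unit.

## 1. Introduction

**Previous results.** Sandqvist showed that base-extension semantics gives classical logic when atomic rules cannot discharge assumptions [3], and intuitionistic logic when they can [4]. The method was extended to intuitionistic linear logics in [5, 6].

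For BI [2], Gu, Gheorghiu and Pym [1] proved that a sequent is provable if and only if every base supports it. Their rules may have arbitrarily many premisses and contain arbitrary bunches, and cut is built into derivability. They argue that base rules must carry bunched structure, because Gentzen-style natural deduction "appears insufficiently expressive". To my knowledge, theirs is still the strongest result of this kind for a bunched logic.

Later work concerns logics without bunches:

- Barroso-Nascimento, Chakrabarty and Pimentel [7] treat classical, intuitionistic, multiplicative-additive linear and Jankov logic. Their completeness method adapts to all intermediate logics, with soundness proved case by case.
- Piotrovskaya [8] relates bases to phase models of linear logic.
- Gheorghiu [9] characterizes support in each finite schematic base for intuitionistic logic.

**What is new.**

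1. Theorem 1 extends the theorem of [1] to all axiomatic extensions of BI and to consequence from infinitely many hypotheses. It needs only natural-deduction rules that mention three atoms and no particular bunch. Alternatively, it needs only rules in the format of [1] with at most one premiss.
2. Theorem 2 shows that neither format can be reduced: each of the four kinds of rule is necessary, and premiss-free rules do not suffice.
3. Theorem 3 gives finite bases for BI. It also gives classes of bases, defined without connectives, for structural extensions of BI and for Boolean BI. Its last part is a bunched analogue of Sandqvist's classical/intuitionistic dichotomy.

No theorem of [1] is used in the proofs.

## 2. Definitions and statements

### Logic

Fix a countably infinite set $\mathbb A$ of atoms. Formulas are built from atoms and $\top,\bot,I$ using $\wedge,\vee,\to,*,\mathbin{-\!*}$. Bunches are built from formulas and $\varnothing_+,\varnothing_\times$ using ";" and ",". We treat the two *modes* together, as follows.

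| mode $m$ | $\circ$ | $\varnothing$ | $\cdot$ | $1$ | $\Rightarrow$ |
|---|---|---|---|---|---|
| $+$ | ; | $\varnothing_+$ | $\wedge$ | $\top$ | $\to$ |
| $\times$ | , | $\varnothing_\times$ | $*$ | $I$ | $\mathbin{-\!*}$ |

The letters $P,Q,S,T,X,Y,Z$ denote bunches of atoms, and $U[\ ]$ denotes such a bunch with one hole.

Let $\sqsubseteq$ be the least preorder on atomic bunches that is compatible with both operations and contains:

- the commutative monoid laws for each $(\circ,\varnothing)$, in both directions;
- weakening, $S;T\sqsubseteq S$;
- contraction, $S\sqsubseteq S;S$.

Write $S\succeq T$ if $S\sqsubseteq T$ follows without contraction.

A *BI-algebra* is a Heyting algebra with a commutative monoid $(*,I)$ such that $a*b\le c$ iff $a\le b\mathbin{-\!*}c$. A *model* $(A,v)$ is a BI-algebra with a valuation. The valuation extends to bunches by reading $\circ$ as $\cdot$ and $\varnothing$ as $1$. The model *satisfies* a sequent $\Gamma\triangleright\varphi$ if $v(\Gamma)\le v(\varphi)$.

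An *extension* of BI is a set $L$ of sequents closed under substitution, cut and the rules of the natural deduction system NBI [1, 2]. Write $H\vdash_L\sigma$ if the sequent $\sigma$ follows from $L\cup H$ by NBI and cut.

We use standard algebraic soundness and completeness (cf. [10]). NBI and cut preserve satisfaction in every model. If $H\nvdash_L\sigma$, the Lindenbaum construction gives a countable model that satisfies $H$ but not $\sigma$, and whose algebra satisfies $L$ under every valuation.

Boolean BI (BBI) adds $\neg\neg\varphi\triangleright\varphi$, where $\neg\varphi=\varphi\to\bot$. The *indivisible unit* axiom IU of separation logic is $I\wedge(\varphi*\psi)\triangleright\varphi$; see [11].

### Bases

A *ground rule* infers one fixed atomic sequent $P\triangleright p$ from finitely many fixed atomic sequents. These are the rules of [1]. We also use the following *schemes*, each with an associated inequality.

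$$
\begin{array}{lll}
\text{production }\mathsf P_m(p,q,r): & \dfrac{X\triangleright p\qquad Y\triangleright q}{X\circ Y\triangleright r} & p\cdot q\le r\\[3ex]
\text{discharge }\mathsf D_m(p,q,r): & \dfrac{X\circ p\triangleright q}{X\triangleright r} & (p\Rightarrow q)\le r\\[3ex]
\text{case rule }P\rightsquigarrow Q_1\mid\dots\mid Q_n: & \dfrac{U[Q_1]\triangleright s\ \ \cdots\ \ U[Q_n]\triangleright s}{U[P]\triangleright s} & P\le\bigvee_i Q_i
\end{array}
$$

Only $X,Y,U,s$ vary among the instances of a scheme. For $n=0$ we write $P\rightsquigarrow 0$.

A *base* $\mathscr B$ is a set of ground rules and schemes. The relation $\vdash_{\mathscr B}$ is the least one containing each $p\vdash p$ and closed under:

- the rules of $\mathscr B$;
- the structural rule: if $S\sqsubseteq T$ and $T\vdash p$, then $S\vdash p$;
- cut: if $T\vdash q$ and $U[q]\vdash p$, then $U[T]\vdash p$.

A *Gentzen base* contains only rules of the four kinds $\mathsf P_+,\mathsf P_\times,\mathsf D_+,\mathsf D_\times$. These say "from $p$ and $q$ infer $r$" and "from $q$ infer $r$, discharging $p$", in each mode.

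A *model of* a set of schemes is a model satisfying their inequalities. Every instance then preserves satisfaction, so the model satisfies every derivable atomic sequent.

### Support

Fix a class $\mathfrak K$ of bases, over which all quantified bases range. Define the *cases* of a formula as follows:

- $\varphi\cdot\psi$ has the single case $\varphi\circ\psi$, and $1$ has the single case $\varnothing$;
- $\varphi\vee\psi$ has the two cases $\varphi$ and $\psi$, and $\bot$ has none.

Support is defined by these clauses.

- $\Vdash^S_{\mathscr B}p$ iff $S\vdash_{\mathscr B}p$.
- $\Gamma\Vdash^U_{\mathscr B}\varphi$ iff, for all $\mathscr C\supseteq\mathscr B$ and $T$, $\Vdash^T_{\mathscr C}\Gamma$ implies $\Vdash^{U[T]}_{\mathscr C}\varphi$.
- $\Vdash^S_{\mathscr B}\varphi\Rightarrow\psi$ iff $\varphi\Vdash^{S\circ[\ ]}_{\mathscr B}\psi$.
- For any other non-atomic $\chi$: $\Vdash^S_{\mathscr B}\chi$ iff, for all $\mathscr C\supseteq\mathscr B$, $U$ and $p$, if $\Delta\Vdash^U_{\mathscr C}p$ for every case $\Delta$ of $\chi$, then $U[S]\vdash_{\mathscr C}p$.
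- $\Vdash^S_{\mathscr B}\varnothing_+$ always holds, and $\Vdash^S_{\mathscr B}\varnothing_\times$ iff $S\succeq\varnothing_\times$.
- $\Vdash^S_{\mathscr B}\Gamma\circ\Delta$ iff there are $P,Q$ with $\Vdash^P_{\mathscr B}\Gamma$ and $\Vdash^Q_{\mathscr B}\Delta$, such that $S\succeq(P,Q)$ in mode $\times$, or $S\succeq P$ and $S\succeq Q$ in mode $+$.

These are the clauses of [1]. That paper writes the hypothesis in the clause for $1$ as $U[\varnothing]\vdash_{\mathscr C}p$, and omits the extension quantifier for $\bot$. The formulations agree by weakening and monotonicity of derivability.

The base $\mathscr B$ *supports* $\Gamma\triangleright\varphi$ if $\Gamma\Vdash^{[\ ]}_{\mathscr B}\varphi$. Every extension of $\mathscr B$ then supports it too. A sequent is *valid in* $\mathfrak K$ if every member of $\mathfrak K$ supports it.

### Results

**Theorem 1.** Let $\mathfrak K$ be either

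- (a) the class of Gentzen bases, or
- (b) any class containing all bases that consist of ground rules with at most one premiss.

Let $L$ be any extension of BI, and let $H$ be a set of sequents from which infinitely many atoms are absent. Then

$$H\vdash_L\sigma\iff\text{every }\mathscr B\in\mathfrak K\text{ that supports all of }L\cup H\text{ supports }\sigma .$$

Every base supports BI. In Gentzen bases, cut is redundant.

The theorem of [1] is the instance of (b) with all ground bases, $L=\mathrm{BI}$ and $H=\emptyset$. The bases supporting $L$ form an upward closed subclass, so restricting to them does not change support. Hence *every extension of BI is exactly the logic of a class of Gentzen bases*.

Some proviso on $H$ is needed. The set $\{\varnothing_+\triangleright p:p\in\mathbb A\}$ is consistent, but every base supporting it supports $\varnothing_+\triangleright\bot$.

**Theorem 2.** For every proper subset of $\{\mathsf P_+,\mathsf P_\times,\mathsf D_+,\mathsf D_\times\}$, the class of bases using only those kinds validates a sequent unprovable in BI. So does the class of bases consisting of premiss-free ground rules.

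The class that Theorem 1 provides for $L$ is defined in terms of $L$. The next three classes mention no connectives. In each, a base is a *core* together with finitely many case rules and discharge rules. Each comes with a class $\mathcal V$ of algebras.

**(A) Structural cores.** Let $\Sigma$ be a set of inequalities $P\le Q_1\vee\dots\vee Q_n$ between bunches of variables, where each variable of an inequality occurs exactly once in its $P$. Examples are $x*y\le x$ and $x\le x*x$. The core consists of the case rules obtained by substituting atomic bunches for the variables. Let $\mathcal V$ be the class of BI-algebras validating $\Sigma$. For $\Sigma=\emptyset$, all bases are finite.

**(B) Denials.** Enumerate $\mathbb A$. Fix an injection $X\mapsto\overline X$ from atomic bunches to atoms such that $\overline X$ comes after every atom of $X$. Require infinitely many atoms, called *primitive*, to lie outside its range. The core consists of all rules

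$$\varnothing_+\rightsquigarrow X\mid\overline X,\qquad (X;\overline X)\rightsquigarrow0 .$$

Let $\mathcal V$ be the class of Boolean BI-algebras. (Denials of atoms are used for classical logic in [12].)

**(C) A described unit, without additive discharge.** For each infinite and co-infinite $\mathbb E\subseteq\mathbb A$ there is a core consisting of

$$\varnothing_\times\rightsquigarrow p\quad(p\in\mathbb E),\qquad(\varnothing_\times;X)\rightsquigarrow0\quad(X\text{ contains an atom outside }\mathbb E).$$

Rules of kind $\mathsf D_+$ are forbidden. Call a BI-algebra *sharp* if $I$ is a minimal element above $\bot$ and $I\le a*b$ implies $I\le a$. Let $\mathcal V$ be the class of sharp Boolean BI-algebras.

**Theorem 3.** In each of these classes, a base $\mathscr B$ supports exactly the sequents satisfied by all models of $\mathscr B$ with algebra in $\mathcal V$. The valid sequents are exactly those of:

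- BI $+\,\Sigma$ in (A);
- BBI in (B), for sequents over primitive atoms;
- BBI + IU in (C).

If $\mathsf D_+$ is allowed in (C), then $\neg\neg p\triangleright p$ is no longer valid.

## 3. The algebra of a base

This section holds for every class $\mathfrak K$. The construction is a closure argument in the style of phase semantics and residuated frames; compare [8, 10, 13].

**Proposition 4.** For each $\mathscr B\in\mathfrak K$ there is a model $(A_{\mathscr B},w)$ with the following properties.

1. $\mathscr B$ supports $\sigma$ iff the model satisfies $\sigma$.
2. $\Vdash^S_{\mathscr B}\varphi$ iff $w(S)\le w(\varphi)$.
3. The model satisfies the inequality of every scheme in $\mathscr B$.
4. If $\mathscr B$ does not support $\psi\triangleright\varphi$, there are $\mathscr C\supseteq\mathscr B$, $S$, $U$, $p$ such that $\mathscr C$ supports $S\triangleright\psi$ and $U[\varphi]\triangleright p$, but $U[S]\nvdash_{\mathscr C}p$.

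*Proof.* Consider sets $x$ of pairs $\langle\mathscr C,S\rangle$ with $\mathscr C\supseteq\mathscr B$ that are *persistent*, meaning closed under enlarging $\mathscr C$. One example is $[S]=\{\langle\mathscr C,S\rangle:\mathscr C\supseteq\mathscr B\}$.

Say that $x$ *passes the test* $\langle\mathscr C,U,p\rangle$ if $U[T]\vdash_{\mathscr D}p$ whenever $\langle\mathscr D,T\rangle\in x$ and $\mathscr D\supseteq\mathscr C$. Define

$$\gamma x=\{\langle\mathscr C,S\rangle: U[S]\vdash_{\mathscr D}p\text{ whenever }\mathscr D\supseteq\mathscr C\text{ and }x\text{ passes }\langle\mathscr D,U,p\rangle\}.$$

The map $\gamma$ is monotone. The set $\gamma x$ is persistent, contains $x$, and passes the same tests as $x$. So $\gamma$ is a closure operator. Closed sets are downward closed under $\sqsubseteq$.

For each mode, put

$$
\begin{aligned}
x\circ y&=\{\langle\mathscr C,S\circ T\rangle:\langle\mathscr C,S\rangle\in x,\ \langle\mathscr C,T\rangle\in y\},\\
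y\Rightarrow z&=\{\langle\mathscr C,S\rangle:\langle\mathscr D,S\circ T\rangle\in z\text{ whenever }\mathscr D\supseteq\mathscr C\text{ and }\langle\mathscr D,T\rangle\in y\}.
\end{aligned}
$$

Then $x\circ y\subseteq z$ iff $x\subseteq y\Rightarrow z$.

If $z$ is closed, so is $y\Rightarrow z$. Indeed, let $\langle\mathscr C,S\rangle\in\gamma(y\Rightarrow z)$ and $\langle\mathscr D,T\rangle\in y$ with $\mathscr D\supseteq\mathscr C$. If $z$ passes $\langle\mathscr E,U,p\rangle$ with $\mathscr E\supseteq\mathscr D$, then $y\Rightarrow z$ passes $\langle\mathscr E,U[[\ ]\circ T],p\rangle$, so $U[S\circ T]\vdash_{\mathscr E}p$. Thus $\langle\mathscr D,S\circ T\rangle\in\gamma z=z$.

Taking $z=\gamma(x\circ y)$ gives $\gamma x\circ y\subseteq\gamma(x\circ y)$. By commutativity,

$$\gamma(\gamma x\circ\gamma y)=\gamma(x\circ y).\tag{1}$$

So in each mode the closed sets form a commutative monoid under $x\cdot y=\gamma(x\circ y)$, with unit $\gamma[\varnothing]$ and residual $\Rightarrow$. In mode $+$, weakening and contraction give $x\cdot y=x\cap y$. The closed sets therefore form a complete BI-algebra $A_{\mathscr B}$, whose joins are closures of unions.

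Let $\|\Gamma\|=\{\langle\mathscr C,S\rangle:\ \Vdash^S_{\mathscr C}\Gamma\}$, which is persistent. The set $\|p\|$ is closed, because it passes every test $\langle\mathscr C,[\ ],p\rangle$. Put $w(p)=\|p\|$. The support clauses give

$$[\varnothing]\subseteq\|\varnothing\|\subseteq\gamma[\varnothing],\qquad\|\Gamma\|\circ\|\Delta\|\subseteq\|\Gamma\circ\Delta\|\subseteq\gamma(\|\Gamma\|\circ\|\Delta\|),$$

$$\|\varphi\Rightarrow\psi\|=\|\varphi\|\Rightarrow\|\psi\|,\qquad\|\chi\|=\gamma\bigcup\{\|\Delta\|:\Delta\text{ a case of }\chi\}.$$

By induction and (1), $\|\varphi\|=w(\varphi)$ and $\gamma\|\Gamma\|=w(\Gamma)$. This proves item 1.

Identity and cut give $[q]\subseteq\|q\|\subseteq\gamma[q]$. By (1), $w(S)=\gamma[S]$ for every $S$, which proves item 2. Identity and cut also give

$$\langle\mathscr C,S\rangle\in w(p)\Rightarrow w(q)\iff S\circ p\vdash_{\mathscr C}q.\tag{2}$$

For item 3, productions are covered by item 2 and discharge rules by (2). For a case rule, $[P]$ passes every test that $\bigcup_i[Q_i]$ passes.

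For item 4, take $\langle\mathscr C_0,S\rangle\in w(\psi)\setminus w(\varphi)$. Since $w(\varphi)$ is closed, it passes some test $\langle\mathscr C,U,p\rangle$ with $\mathscr C\supseteq\mathscr C_0$ and $U[S]\nvdash_{\mathscr C}p$. Now work in the model of $\mathscr C$. There $w(S)\le w(\psi)$ by item 2, and (1) gives

$$w(U[\varphi])=\gamma\{\langle\mathscr D,U[T]\rangle:\langle\mathscr D,T\rangle\in w(\varphi)\}\subseteq w(p).\qquad∎$$

The next lemma is a form of Sandqvist's flattening argument [4]. Let $\Xi$ be a set of formulas closed under subformulas. Let $\flat:\Xi\to\mathbb A$ fix atoms, and extend it to bunches. Say that $\mathscr C$ *respects* $\flat$ if, for all $S,U,p$:

- $S\vdash_{\mathscr C}(\varphi\Rightarrow\psi)^\flat$ iff $S\circ\varphi^\flat\vdash_{\mathscr C}\psi^\flat$, for each implication in $\Xi$;
- $U[\chi^\flat]\vdash_{\mathscr C}p$ iff $U[\Delta^\flat]\vdash_{\mathscr C}p$ for all cases $\Delta$ of $\chi$, for each other non-atomic $\chi\in\Xi$.

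**Lemma 5.** Suppose every $\mathscr C\supseteq\mathscr B$ in $\mathfrak K$ respects $\flat$. Then $\mathscr B$ supports a sequent $\Gamma\triangleright\varphi$ over $\Xi$ iff $\Gamma^\flat\vdash_{\mathscr B}\varphi^\flat$.

*Proof.* By (2), the first condition gives $w((\varphi\Rightarrow\psi)^\flat)=w(\varphi^\flat)\Rightarrow w(\psi^\flat)$. By the second, $[\chi^\flat]$ and $\bigcup_\Delta[\Delta^\flat]$ pass the same tests, so $w(\chi^\flat)=\bigvee_\Delta w(\Delta^\flat)$. By induction, $w(\chi^\flat)=w(\chi)$ throughout $\Xi$. Apply items 1 and 2 of Proposition 4. ∎

## 4. Proof of Theorem 1

Gentzen rules cannot directly express the elimination rules for $*$ and $\vee$, which act deep inside a bunch. Instead we let every atom name an element of an algebra. Discharge then forces those elimination rules to be admissible in every Gentzen extension.

**Proposition 6.** Let $(A,v)$ be a model with $v:\mathbb A\to A$ surjective. In both (a) and (b), some $\mathscr N\in\mathfrak K$ supports exactly the sequents satisfied by $(A,v)$.

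*Proof.* For each $a\in A$, choose an atom $\underline a$ with $v(\underline a)=a$. Let $\mathscr G$ consist of all productions and discharge rules whose inequalities hold in $(A,v)$.

In case (a), put $\mathscr N=\mathscr G$. In case (b), let $\mathscr N$ consist of:

- an axiom $p\circ q\triangleright r$ for each $\mathsf P_m(p,q,r)\in\mathscr G$;
- all instances of the discharge rules of $\mathscr G$;
- all rules "from $S\triangleright p$ infer $\underline{v(S)}\triangleright p$".

All these rules preserve satisfaction in $(A,v)$.

Fix $\mathscr C\supseteq\mathscr N$ in $\mathfrak K$ and write $\vdash$ for $\vdash_{\mathscr C}$. In both cases $\vdash$ is closed under $\mathscr G$.

*Step 1: if $v(S)\le v(p)$, then $S\vdash p$.* If $S$ is an atom $q$, use $\mathsf P_+(q,q,p)$ and contraction. It remains to show $S\vdash\underline{v(S)}$. Since $(1\Rightarrow1)=1$, the rule $\mathsf D_m(\underline1,\underline1,\underline1)$ belongs to $\mathscr G$, and it gives $\varnothing\vdash\underline1$. Compound bunches follow by induction using productions.

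*Step 2: a preorder on $A$.* Define $a\lesssim b$ iff $\underline a\vdash\underline b$. This is a preorder containing $\le$. A discharge rule in one direction and a production in the other give

$$S\circ\underline b\vdash\underline c\iff S\vdash\underline{b\Rightarrow c}.$$

Apply this with $S=\underline a$ and with $S=\varnothing$, and use $a\Rightarrow(b\Rightarrow c)=(a\cdot b)\Rightarrow c$. We obtain

$$\underline a\circ\underline b\vdash\underline c\iff a\lesssim b\Rightarrow c\iff a\cdot b\lesssim c.\tag{3}$$

Both products are monotone for $\lesssim$. Indeed, if $a\lesssim a'$, then $a\lesssim b\Rightarrow(a'\cdot b)$, so $a\cdot b\lesssim a'\cdot b$.

If $a\lesssim c$ and $b\lesssim c$, then (3) and monotonicity give

$$\top\lesssim(a\to c)\wedge(b\to c)=(a\vee b)\to c.$$

Hence, for finite joins, including the empty one,

$$\textstyle\bigvee_i a_i\lesssim c\iff a_i\lesssim c\text{ for all }i.\tag{4}$$

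*Step 3: $S\vdash p$ iff $v(S)\lesssim v(p)$.* By Step 1, $p$ and $\underline{v(p)}$ are interderivable. The implication from right to left follows from Step 1 and cut. In case (b), the converse is given by the third group of rules.

In case (a), prove the converse by induction on derivations in the Gentzen base $\mathscr C$. Identity and the structural rule are immediate, and cut follows from monotonicity. There are two further cases.

- If $\mathsf P_m(p,q,r)\in\mathscr C$, then $p\circ q\vdash r$, so $v(p)\cdot v(q)\lesssim v(r)$ by (3). Monotonicity finishes this case.
- If $\mathsf D_m(p,q,r)\in\mathscr C$, its instance with $X=\underline{v(p)\Rightarrow v(q)}$ gives $v(p)\Rightarrow v(q)\lesssim v(r)$. For any $X$, the hypothesis $v(X)\cdot v(p)\lesssim v(q)$ then yields $v(X)\lesssim v(r)$ by (3).

*Step 4.* Put $\chi^\flat=\underline{v(\chi)}$ for every non-atomic formula $\chi$. Step 3 and (3) give the first condition for respecting $\flat$. Both products preserve finite joins, so for the remaining connectives

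$$v(U[\chi^\flat])=\bigvee_\Delta v(U[\Delta^\flat]).$$

Step 3 and (4) therefore give the second condition.

By Lemma 5, $\mathscr N$ supports $\Gamma\triangleright\varphi$ iff $\Gamma^\flat\vdash_{\mathscr N}\varphi^\flat$. By Step 1 and preservation of satisfaction, this holds iff $v(\Gamma)\le v(\varphi)$. ∎

*Proof of Theorem 1.* By Proposition 4, the sequents supported by a base are those satisfied by a model. This gives soundness, and shows that every base supports BI.

Suppose $H\nvdash_L\sigma$, and take the countable Lindenbaum model. Change its valuation on the atoms absent from $H$ and $\sigma$ so that it becomes surjective. It still satisfies $L\cup H$ and refutes $\sigma$. Proposition 6 gives the required base.

Finally, let $\vdash^0$ denote cut-free derivability in a Gentzen base, and suppose $T\vdash^0q$. We show by induction that $S\vdash^0r$ implies $S'\vdash^0r$, whenever $S'$ arises from $S$ by replacing some occurrences of $q$ with $T$.

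Identity is clear. Productions and discharge rules hold for arbitrary $X,Y$, so they commute with the replacement. If $S\sqsubseteq Z$, then each $S'$ satisfies $S'\sqsubseteq Z'$ for some such replacement $Z'$. This holds for each generator of $\sqsubseteq$, where for contraction we replace in both copies. So cut is admissible. ∎

## 5. Proof of Theorem 2

Let $p\ne q$ be atoms. In each case below we fix a base $\mathscr B$ of the class and a bunch $S$ supporting the antecedent in $\mathscr B$. We show that $S$ supports the consequent. We use the model $w$ of Proposition 4, and in Cases 1–3 we use cut-free derivations.

### Case 1: $\mathsf P_+$ is absent

The sequent is

$$p\to q\ \triangleright\ q\vee(\top\mathbin{-\!*}(p\to q)).$$

A *slice* of a bunch is obtained by choosing one side at every semicolon. Every slice $X'$ of $X$ satisfies $X\sqsubseteq X'$. Checking the generators shows that if $X\sqsubseteq Y$, then every slice of $Y$ lies $\sqsubseteq$-above a slice of $X$.

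By induction, if $X\vdash_{\mathscr B}r$, then some slice of $X$ derives $r$. The structural rule was just covered, and $\mathsf P_\times$ and $\mathsf D_\times$ apply directly to slices. For $\mathsf D_+$ with premiss $X;a\triangleright b$, either $a$ or a slice of $X$ derives $b$. In both cases weakening gives $X';a\vdash_{\mathscr B}b$ for some slice $X'$, and the rule applies.

Now $S;p\vdash_{\mathscr B}q$, so $S\vdash_{\mathscr B}q$ or $p\vdash_{\mathscr B}q$. In the second case $w(\top\mathbin{-\!*}(p\to q))=\top$. So the sequent is valid.

It fails in the powerset algebra of $(\mathbb N,+,0)$, at the point $0$, with $p=\{1\}$ and $q=\emptyset$.

### Case 2: $\mathsf P_\times$ is absent

The sequent is

$$p\mathbin{-\!*}(p\mathbin{-\!*}q)\ \triangleright\ q.$$

Define finite sets $h(X)\subseteq\mathbb A\cup\{\varnothing_\times\}$ by

$$h(a)=\{a\},\quad h(\varnothing_\times)=\{\varnothing_\times\},\quad h(\varnothing_+)=\emptyset,\quad h(X;Y)=h(X)\cup h(Y).$$

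Let $h(X,Y)$ consist of the elements of $h(X)$ if $\varnothing_\times\in h(Y)$, together with those of $h(Y)$ if $\varnothing_\times\in h(X)$. This operation is monotone, associative and commutative, with unit $\{\varnothing_\times\}$. Hence $X\sqsubseteq Y$ implies $h(X)\supseteq h(Y)$.

Let $X^h$ be the semicolon-combination of the elements of $h(X)$. By induction, $X\sqsubseteq X^h$. Also $h(X^h)=h(X)$.

We claim that $X\vdash_{\mathscr B}r$ implies $X^h\vdash_{\mathscr B}r$. Identity, the structural rule and $\mathsf P_+$ are immediate. For either discharge rule, use

$$X^h\circ a\sqsubseteq(X^h\circ a)^h=(X\circ a)^h.$$

Now $((S,p),p)\vdash_{\mathscr B}q$ and $h((S,p),p)=\emptyset$. So $\varnothing_+\vdash_{\mathscr B}q$, and hence $S\vdash_{\mathscr B}q$.

The sequent fails in the two-element algebra with $p=q=\bot$.

### Case 3: $\mathsf P_\times$ is present and $\mathsf D_\times$ is absent

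The sequent is

$$((p*p)\to q)\to p\ \triangleright\ p*\top.$$

We first prove an analogue of Whitman's condition. For an atom $a$,

$$X;a\sqsubseteq(Y,Z)\ \Longrightarrow\ X\sqsubseteq(Y,Z)\ \text{ or }\ \varnothing_\times\sqsubseteq Y\ \text{ or }\ \varnothing_\times\sqsubseteq Z.\tag{5}$$

Define the *splittings* of a bunch recursively:

- every $T$ has the trivial splittings $\langle T,\varnothing_\times\rangle$ and $\langle\varnothing_\times,T\rangle$;
- $T;T'$ also has all splittings of $T$ and of $T'$;
- $(T,T')$ also has all componentwise comma-products of a splitting of $T$ and a splitting of $T'$.

Each splitting $\langle T_1,T_2\rangle$ of $T$ satisfies $T\sqsubseteq(T_1,T_2)$.

If $T\sqsubseteq T'$, every splitting of $T'$ lies componentwise above a splitting of $T$. For the comma laws, the two sides have the same splittings up to the monoid laws. For the semicolon laws, weakening and contraction, each splitting of $T'$ either is one of $T$ or lies above a trivial one of $T$. The property is preserved by contexts and transitivity.

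So the hypothesis of (5) gives a splitting of $X;a$ below $\langle Y,Z\rangle$. It is either a splitting of $X$ or has a component $\varnothing_\times$. This proves (5).

Let $G=\{X:w(X)\le w(p*\top)\}$. This set is downward closed, and $X\in G$ implies $X\circ Y\in G$. We must show $S\in G$. This is immediate if $\varnothing_\times\in G$, so assume $\varnothing_\times\notin G$. Put

$$J=\{X:X\sqsubseteq(Y,Z)\text{ for some }Y,Z\in G\}\subseteq G.$$

The set $J$ has the same two closure properties as $G$. By (5), $X;a\in J$ implies $X\in J$.

Let $\mathscr C=\mathscr B\cup\{\mathsf P_\times(p,p,q)\}$. We claim that

$$X\vdash_{\mathscr C}r\ \Longrightarrow\ X\vdash_{\mathscr B}r\ \text{ or }\ X\in J.$$

The three properties of $J$ handle the structural rule and the rules of $\mathscr B$. For the new rule, the induction hypothesis puts the bunches of both premisses in $G$, so the bunch of the conclusion lies in $J$.

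Since $\mathscr C$ supports $p*p\triangleright q$, the antecedent gives $S\vdash_{\mathscr C}p$. Hence $S\in G$.

The sequent fails in the three-element Heyting chain with $*=\wedge$, taking $p$ to be the middle element and $q=\bot$.

### Case 4: $\mathsf P_+$ is present and $\mathsf D_+$ is absent, or all rules are ground and premiss-free

Put $\kappa=I\wedge(p\mathbin{-\!*}q)$. The sequent is

$$\big(\top\mathbin{-\!*}((\kappa\mathbin{-\!*}p)\to p)\big)\wedge\big((p\to q)\to p\big)\ \triangleright\ p.$$

Obtain $\mathscr C$ from $\mathscr B$ by adding $\mathsf P_+(p,p,q)$ or the axiom $p\triangleright q$, respectively. Let $c=w(\kappa)$, computed in $A_{\mathscr B}$. We claim that

$$X\vdash_{\mathscr C}r\ \Longrightarrow\ w(X)*c^n\le w(r)\text{ for some }n\ge0,$$

where powers refer to $*$. Argue by induction on derivations.

- Identity, the structural rule and the axioms of $\mathscr B$ need no further factor.
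- For $d\le I$ we have $(x\cdot y)*d\le(x*d)\cdot y$ in both modes. So powers of $c$ can be moved into any context, which handles cut and the productions of $\mathscr B$.
- The new rule costs one more factor, since $w(p)*c\le w(q)$.
- For $\mathsf D_\times(a,b,r)$, the inequality $w(X)*w(a)*c^n\le w(b)$ gives $w(X)*c^n\le w(a)\mathbin{-\!*}w(b)\le w(r)$.

The second conjunct gives $S\vdash_{\mathscr C}p$. So $s*c^n\le w(p)$ for some $n$, where $s=w(S)$. The first conjunct gives

$$s*c^k\le(c\mathbin{-\!*}w(p))\to w(p)\quad\text{for all }k.$$

Hence $s*c^{k+1}\le w(p)$ implies $s*c^k\le w(p)$. Descending from $n$ gives $s\le w(p)$.

For a countermodel, take the nilpotent minimum chain $\{0,1,2,3\}$. Here $I=3$, and $x*y=\min(x,y)$ if $x+y>3$, with $x*y=0$ otherwise. Put $p=1$ and $q=0$. Then $\kappa=2$, $\kappa\mathbin{-\!*}p=1$ and $p\to q=0$. The antecedent has value $3$ and the consequent has value $1$.

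The four cases cover every class in Theorem 2. ∎

## 6. Proof of Theorem 3

Call a model a *$\mathcal V$-model* if its algebra lies in $\mathcal V$. The $\mathcal V$-models of the cores are as follows.

- In (A), every valuation is allowed.
- In (B), primitive atoms take arbitrary values and $v(\overline X)=\neg v(X)$. Each atom's value depends on finitely many primitive atoms.
- In (C), the condition is $\mathbb E=\{p:I\le v(p)\}$. This is because, in a sharp algebra, $I\le v(X)$ iff $I\le v(p)$ for every atom $p$ of $X$.

**Lemma 7.** If $\mathscr B$ supports $\sigma$, then every $\mathcal V$-model $(A,v)$ of $\mathscr B$ satisfies $\sigma$.

*Proof.* Give the non-atomic subformulas $\chi$ of $\sigma$ distinct names $\chi^\flat$ occurring neither in $\sigma$ nor in the finite part of $\mathscr B$. In (B), choose primitive names on which no atom of $\sigma$ or of that finite part depends. In (C), choose $\chi^\flat\in\mathbb E$ iff $I\le v(\chi)$.

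Reset $v(\chi^\flat)=v(\chi)$, and in (B) recompute the denials. The result is still a model of $\mathscr B$, and the values in $\sigma$ are unchanged.

Form $\mathscr B'$ by adding the following rules to $\mathscr B$:

- for $\chi=\varphi\Rightarrow\psi$, the rules $\mathsf D_m(\varphi^\flat,\psi^\flat,\chi^\flat)$ and $\chi^\flat\circ\varphi^\flat\rightsquigarrow\psi^\flat$;
- for any other $\chi$, with cases $\Delta_1,\dots,\Delta_n$, the rules $\chi^\flat\rightsquigarrow\Delta_1^\flat\mid\dots\mid\Delta_n^\flat$ and $\Delta_i^\flat\rightsquigarrow\chi^\flat$.

In (C), replace each $\mathsf D_+$ rule by the two rules

$$\varnothing_+\rightsquigarrow\varphi^\flat\mid\chi^\flat,\qquad\psi^\flat\rightsquigarrow\chi^\flat.$$

Their inequalities hold because $A$ is Boolean. They simulate the omitted rule in every extension. Indeed, from $S;\varphi^\flat\vdash\psi^\flat$ we get $S;\varphi^\flat\vdash\chi^\flat$. Together with $S;\chi^\flat\vdash\chi^\flat$, this gives $S\vdash\chi^\flat$.

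Thus $\mathscr B'$ lies in the class, $(A,v)$ is a model of it, and all its extensions respect $\flat$. It supports $\sigma=\Gamma\triangleright\varphi$, so $\Gamma^\flat\vdash_{\mathscr B'}\varphi^\flat$ by Lemma 5. Hence $v(\Gamma)\le v(\varphi)$. ∎

**Lemma 8.** If $\mathscr C$ is in the class and $S\nvdash_{\mathscr C}p$, then some $\mathcal V$-model of $\mathscr C$ refutes $S\triangleright p$.

*Proof.* Apply Proposition 4 to the one-element class $\{\mathscr C\}$. This gives a model $(A,w)$ of $\mathscr C$ refuting $S\triangleright p$. By construction, every element of $A$ is a join of elements $w(X)$.

**(A).** The inequalities of $\Sigma$ hold when their variables take values of the form $w(X)$. Their left sides preserve arbitrary joins in each variable, and their right sides are monotone. So $A$ validates $\Sigma$.

**Preparation for (B) and (C).** Let $M\subseteq A$ consist of the finite joins of elements $w(X)$. It is a bounded distributive lattice that contains $I$ and is closed under $*$. Let $\Omega$ be its set of prime filters, and put $\hat a=\{x\in\Omega:a\in x\}$. The map $a\mapsto\hat a$ is a bounded lattice embedding.

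Write $xy=\{a*b:a\in x,\ b\in y\}$. We use a standard fact. If $x,y$ are filters, $z\in\Omega$ and $xy\subseteq z$, then $y$ extends to some $y'\in\Omega$ with $xy'\subseteq z$. To see this, note that $\{b:a*b\notin z\text{ for some }a\in x\}$ is an ideal disjoint from $y$, and apply the prime filter theorem.

This has three consequences, in which all named filters are prime.

- **(F1)** If $a*b\in z$, there are $x\ni a$ and $y\ni b$ with $xy\subseteq z$. Apply the fact twice, starting from principal filters.
- **(F2)** If $xy\subseteq u$ and $uz\subseteq t$, there is $u'$ with $yz\subseteq u'$ and $xu'\subseteq t$. Apply the fact to the filter generated by $yz$.
- **(F3)** If $a,b,c\in M$, $a\mathbin{-\!*}b\le c$ and $c\notin x$, there are $y\ni a$ and $z\not\ni b$ with $xy\subseteq z$. The filter generated by $x\{a\}$ omits $b$, so it extends to a prime $z$ omitting $b$. Then apply the fact to the principal filter of $a$.

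We will define a commutative, associative, set-valued operation $\bullet$ on $\Omega$ with unit set $\hat I$. It will satisfy two conditions:

1. $z\in x\bullet y$ implies $xy\subseteq z$.
2. The witnesses in (F1) and (F3) can be chosen with $z\in x\bullet y$.

This suffices. The operation makes $\mathcal P(\Omega)$ a Boolean BI-algebra. By condition 1 and (F1), the embedding preserves $*$ and $I$. It therefore preserves the inequalities of case rules and the failure of $S\triangleright p$. By (F3), it preserves the inequalities of $\mathsf D_\times$ rules.

**(B).** Each $w(X)$ has the complement $w(\overline X)$, so $M$ is Boolean and its prime filters are pairwise incomparable. Put $x\bullet y=\{z:xy\subseteq z\}$. Conditions 1 and 2 are immediate, and (F2) gives associativity.

If $I\in y$ and $z\in x\bullet y$, then $x\subseteq z$, so $x=z$. Conversely, the standard fact applied to the principal filter of $I$ gives $y\ni I$ with $x\in x\bullet y$. So $\hat I$ is the unit.

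Finally, $a\to b=\neg a\vee b$ for $a,b\in M$, so the inequalities of $\mathsf D_+$ rules are preserved too.

**(C).** Here $M$ need not be Boolean, so the operation must be changed at the unit. The idea is related to Meyer and Routley's addition of Boolean negation to relevant logic [14].

Since $A$ is nontrivial, $I\ne\bot$. The core gives $I\le w(X)$ if all atoms of $X$ lie in $\mathbb E$, and $I\wedge w(X)=\bot$ otherwise. It follows that $e=\{a\in M:I\le a\}$ is a prime filter, that it is the only one containing $I$, and that

$$a*b\in e\iff a\in e\text{ and }b\in e.\tag{6}$$

We need one more fact.

- **(F4)** If $x,y\ne e$ and $xy\subseteq z$, there is a prime $z'\subseteq z$ with $z'\ne e$ and $xy\subseteq z'$.

Only $z=e$ needs proof. In that case $x,y\subseteq e$ by (6). Suppose $a*b\le j\vee I$ with $a\in x$, $b\in y$ and $j\in M\setminus e$. Since $I\le b$, we get $a\le j\vee I$. So $j\in x$ or $I\in x$, and both are impossible. Thus the filter generated by $xy$ is disjoint from the ideal generated by $(M\setminus e)\cup\{I\}$. A prime filter separating them is the required $z'$.

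Define

$$e\bullet x=x\bullet e=\{x\},\qquad x\bullet y=\{z\ne e:xy\subseteq z\}\quad(x,y\ne e).$$

Condition 1, commutativity and the unit law are clear. Associativity is trivial if a factor is $e$, and otherwise follows from (F2) and (F4). It remains to check condition 2.

For (F1), suppose $a*b\in z$. If $z=e$, use $e\in e\bullet e$ and (6). Otherwise take the witnesses $x,y$ from (F1). If $x=e$, then $y\subseteq z$, so $b\in z$ and $z\in e\bullet z$ serves. The case $y=e$ is symmetric. In the remaining case, $z\in x\bullet y$ already.

For (F3), take its witnesses $y,z$. If $x=e$, then $y\subseteq z$, so $a\in z$ and $z\in e\bullet z$ serves. If $y=e$, then $x\subseteq z$, so $b\notin x$ and $x\in x\bullet e$ serves. Otherwise replace $z$ by the filter $z'$ from (F4).

Finally, $\mathcal P(\Omega)$ is sharp, because its unit is $\{e\}$ and $e\in x\bullet y$ only when $x=y=e$. ∎

*Proof of Theorem 3.* Lemma 7 gives one direction of the characterization of support.

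Conversely, suppose $\mathscr B$ does not support $\sigma$. By item 1 of Proposition 4, we may replace the antecedent of $\sigma$ by the corresponding formula, so that $\sigma=\psi\triangleright\varphi$. Take $\mathscr C,S,U,p$ from item 4. By Lemma 8, some $\mathcal V$-model of $\mathscr C$ refutes $U[S]\triangleright p$. By Lemma 7, it satisfies $S\triangleright\psi$ and $U[\varphi]\triangleright p$. It therefore refutes $\psi\triangleright\varphi$, and it is a model of $\mathscr B$.

Every assignment in a $\mathcal V$-algebra to finitely many atoms (primitive ones in (B)) extends to a model of a core. So the valid sequents are those valid in $\mathcal V$. This settles (A) and (B).

For (C), sharp algebras validate IU. By Birkhoff's subdirect representation theorem, it remains to show that every subdirectly irreducible Boolean BI-algebra validating IU is sharp.

Suppose $I=c\vee d$, where $c,d\ne\bot$ and $c\wedge d=\bot$. Then $c*d=\bot$, $c*c=c$ and $d*d=d$. Put $t=c*\top$ and $t'=d*\top$. We have $t\vee t'=\top$. For $z=t\wedge t'$,

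$$z=(c*z)\vee(d*z)\le c*d*\top=\bot.$$

Since $a=(c*a)\vee(d*a)$ for all $a$, it follows that $c*a=a\wedge t$ and $d*a=a\wedge t'$. Thus $a\mapsto\langle c*a,d*a\rangle$ is an isomorphism of ordered monoids onto $[\bot,t]\times[\bot,t']$. Order and multiplication determine the residuals, so this is a nontrivial product decomposition of the BI-algebra. That is a contradiction. So $I$ is minimal above $\bot$, and IU gives sharpness.

Lastly, allow $\mathsf D_+$ in (C). The proof of Lemma 7 then needs no replacement of $\mathsf D_+$ and works for all sharp algebras. Consider the upsets of the poset consisting of a chain $x<y$ and an incomparable point $e$. Let $e$ be the unit, and let all products of other points be empty. This is a sharp BI-algebra in which $\neg\neg\{y\}=\{x,y\}$. Hence $\neg\neg p\triangleright p$ is not valid. ∎

## References

1. T. Gu, A. V. Gheorghiu, D. J. Pym, *Proof-theoretic semantics for the logic of bunched implications*, arXiv:2311.16719.
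2. P. W. O'Hearn, D. J. Pym, *The logic of bunched implications*, Bull. Symbolic Logic 5 (1999), 215–244.
3. T. Sandqvist, *Classical logic without bivalence*, Analysis 69 (2009), 211–218.
4. T. Sandqvist, *Base-extension semantics for intuitionistic sentential logic*, Logic J. IGPL 23 (2015), 719–731.
5. A. V. Gheorghiu, T. Gu, D. J. Pym, *Proof-theoretic semantics for intuitionistic multiplicative linear logic*, arXiv:2306.05106.
6. Y. Buzoku, *A proof-theoretic semantics for intuitionistic linear logic*, arXiv:2402.01982.
7. V. Barroso-Nascimento, A. Chakrabarty, E. Pimentel, *A generalised and modular proof-theoretic semantics for sequent systems*, arXiv:2610.23822.
8. E. Piotrovskaya, *From phase semantics to base-extension semantics (and back)*, arXiv:2606.13855.
9. A. V. Gheorghiu, *Support is search*, arXiv:2603.13018; *Towards an operational proof-theoretic semantics*, arXiv:2611.00030.
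10. N. Galatos, P. Jipsen, *Distributive residuated frames and generalized bunched implication algebras*, Algebra Universalis 78 (2017).
11. J. Brotherston, J. Villard, *Parametric completeness for separation theories*, POPL 2014.
12. A. V. Gheorghiu, Y. Buzoku, *Proof-theoretic semantics for classical propositional logic with assertion and denial*, preprint, 2025.
13. D. Pym, E. Ritter, E. Robinson, *Categorical proof-theoretic semantics*, arXiv:2302.09031.
14. R. K. Meyer, R. Routley, *Classical relevant logics I, II*, Studia Logica 32 (1973) and 33 (1974).
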